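\documentclass[12pt]{article}
\usepackage[body={16cm,24cm}]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\q}{\mathsf q}
\newcommand{\w}{\omega}
\newcommand{\Wb}{\overline W}
\newcommand{\St}{\widetilde\Sigma}
\newcommand{\bt}{\mathbf t}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bU}{\mathbf U}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bK}{\mathbf K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\dg}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newenvironment{stat}[1]{\par\medskip\noindent{\it #1.}\ }{\par\medskip}

\begin{document}

\title{Spectrum of the discrete Sine-Gordon model\\ at roots of unity on periodic backgrounds}
\author{Claude}
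\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At a root of unity the discrete quantum Sine-Gordon model attaches an $N$-state lattice spin model to every solution of the classical equations of motion. Bazhanov identified the model attached to a constant solution with the chiral Potts model. We calculate the spectrum of the inhomogeneous model attached to any non-degenerate doubly periodic solution, for all $N$ and all periods. The eigenvalues of the evolution operator over one period are given by explicit products over Bethe roots, which lie on a cyclic cover of the classical spectral curve. When this curve is smooth, the result describes the whole spectrum with multiplicities. It determines the partition function on the torus in each charge sector covered, up to the root of unity inherent in the weights. Smooth examples exist in every positive genus.
\end{abstract}

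\section{Introduction}

The integrable chiral Potts model \cite{AuY87,BPA88} has no difference property, and its solution rests on functional relations. These come from its connection with the six-vertex model \cite{BS90,BBP90}, in which the chiral Potts transfer matrix is the $Q$-operator of an auxiliary $\tau_2$ model. Baxter \cite{Bax90} and McCoy and Roan \cite{MR90} used them to express the eigenvalues through zeros on a hyperelliptic curve.

The chiral Potts model belongs to a much larger class. Bazhanov, Bobenko and Reshetikhin \cite{BBR} found that at a root of unity the discrete quantum Sine-Gordon model \cite{BKP,FV94} becomes a spin system driven by a solution of the classical model. They showed that the spectrum of the quantum integrals of motion depends only on the classical integrals. Bazhanov \cite{Baz08} then proved that the local Yang-Baxter equation of this system is the chiral Potts star-triangle relation, and that on a constant background the evolution operator is a chiral Potts transfer matrix. He proposed to study the models which arise from non-constant backgrounds.

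The local part of that result has since been extended to elliptic and multi-component weights \cite{BS10,KY17,Yam26}, and a general theory of quantum systems on classical backgrounds is given in \cite{LRS}. The integrals of motion are also well understood. Their functional relations for arbitrary inhomogeneities are in \cite{Tar92,Bax04}, Bethe equations on the spectral curve in \cite{FK95,LR01}, and the separation of variables in \cite{NT09,Nic11,GMN13}.

These results do not give the spectrum of the evolution operator. On a general background the $Q$-operator changes the background by a B\"acklund transformation, and such operators do not form a commuting family. This was observed by Pakuliak and Sergeev \cite{PS02} for the relativistic Toda chain, and the same non-commutativity was noted by Baxter \cite{Bax04} for the inhomogeneous $\tau_2$ model. These two papers contain the closest predecessors of our tools. For $N=2$ one has an inhomogeneous Ising model and can use Pfaffians. For general $N$ we are not aware of an earlier calculation of the spectrum on general periodic backgrounds.

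Here we carry out this calculation. Let the background have period $L$ in space and $M$ in time. Its spectral curve then carries a function $F$ with one zero and one pole, both of order $M$. Let $\theta_j(x)$ be the eigenvalues of the fused $\tau_2$ matrices, and let $x_a$ be the zeros of $\theta_{N-1}$. For a smooth curve we prove that the corresponding eigenvalue $\Lambda$ of the evolution operator over one period satisfies
\begin{equation}\label{intro}
\Lambda^N=\pm\prod_{a=1}^{(N-1)L}F\bigl(x_a^N,\theta_N(x_a)\bigr)\
\prod_{j=1}^{N-1}\left(\frac{\theta_j(\w\kappa^{2})}{\theta_j(\w\kappa^{-2})}\right)^{M},
\end{equation}
where $\w^N=1$ and $\kappa$ is the mass parameter. A second formula gives the ratios of eigenvalues with no ambiguity of roots. Both formulae extend to singular curves, including the curve of the chiral Potts model itself.

The proof uses products of $Q$-operators taken at all zeros of a function on the curve. For such products the B\"acklund transformations close up, and one recovers a commuting family which contains the evolution operator. The main difficulty is that the intermediate backgrounds can become singular. We show that these singularities do not affect the eigenvalues.

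Section 2 defines the model. Section 3 constructs the $Q$-operators and derives their functional relations, which are essentially known, in the normalization needed here. Section 4 studies their analytic properties. The main theorem is stated and proved in Section 5. Two local calculations are placed in the Appendix.

\section{The spin model on a classical background.}

\subsection{The classical model.}

Fix integers $N,L\ge2$ and a number $\q$ such that $(-\q)^N=-1$ and $\w=\q^2$ is a primitive $N$-th root of unity. Fix also $\kappa\ne0$ with $\kappa^{4N}\ne1$, and put
\begin{equation}
x_\pm=\kappa^{\mp2},\qquad z_\pm=x_\pm^N,\qquad f(\lambda,x)=\frac{1+\lambda x}{\lambda+x}.
\end{equation}
We will often use the identity $\prod_{j=0}^{N-1}(1+\q\w^jx)=1+x^N$.

We write the classical model in Hirota's form \cite{FV94}. A \emph{face} is a quadrilateral with non-zero numbers $h,h_1,h_{12},h_2$ at its corners, in this cyclic order. The edges $(h,h_1)$ and $(h_2,h_{12})$ carry a parameter $k_1$, and the other two edges carry $k_2$. With $\lambda=k_1/k_2$ we require
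\begin{equation}\label{face}
H(A+S)=1+AS,\qquad\text{where}\quad A=\lambda^N,\quad H=h_1/h_2,\quad S=h_{12}/h.
\end{equation}
The face is \emph{regular} if $1+AS\ne0$. Both conditions are symmetric in the indices $1,2$. Equation \eqref{face} implies
\begin{equation}\label{four}
(1+AS)(1-A/H)=(1+A/S)(1-AH)=1-A^2.
\end{equation}

A \emph{row} $b$ is a sequence of non-zero numbers $h_n$, $n\in\mathbb Z$, for which $u_n=h_{n+1}/h_{n-1}$ has period $2L$. We identify rows with the same $u_n$, so the even and the odd $h_n$ may be rescaled separately. The edge $(n-1,n)$ carries the parameter $\kappa_n$, equal to $\kappa$ for odd $n$ and to $\kappa^{-1}$ for even $n$.

In one unit of time we replace $h_n$ by $h_n/f(\kappa^{2N},u_n)$, first for all odd $n$ and then, with the updated $u_n$, for all even $n$. Each replacement is the passage from $h_1$ to $h_2$ across a face with $\lambda=\kappa^2$. In terms of the $u_n$ this is the classical evolution of \cite{BBR,Baz08}. We call $b$ a \emph{background} if all these faces are regular at all positive and negative times. It has \emph{period} $M$ if the $u_n$ return to their initial values after $M$ units of time.

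Introduce the matrices
\begin{equation}
\dg a=\begin{pmatrix}1&0\\0&a\end{pmatrix},\qquad
\ell_c(a)=\begin{pmatrix}1&a\\a&c\end{pmatrix},\qquad
\cL(h,h';k)=\dg{h'}\,\ell_1(\xi k^N)\,\dg{1/h}.
\end{equation}
Equation \eqref{face} is equivalent to the identity in $\xi$
\begin{equation}\label{zc}
\cL(h,h_1;k_1)\,\cL(h_1,h_{12};k_2)=\cL(h,h_2;k_2)\,\cL(h_2,h_{12};k_1).
\end{equation}
For a row put $\cL_n=\cL(h_{n-1},h_n;\kappa_n)$ and
\begin{equation}
\cM_n=\cL_{n+1}\cdots\cL_{n+2L}\,\dg{h_{n+2L+1}/h_{n+1}},\qquad\text{so that}\quad
\cM_{n-1}\cL_n=\cL_n\cM_n.
\end{equation}
The diagonal entries of $\cM_n$ are even in $\xi$ and the other two are odd. The trace $T(z)$ and the determinant $\Delta(z)$ are polynomials in $z=\xi^2$, and they are conserved by \eqref{zc}.

\subsection{The Boltzmann weights.}

Colour the sites black and white, so that neighbours have different colours. In the initial row the even sites are black. Choose $C_1,C_2$ with $C_1^N=u_1u_3\cdots u_{2L-1}$ and $C_2^N=u_2u_4\cdots u_{2L}$. Consider roots $y_n^N=h_n$ such that $y_{n+2L}/y_n$ equals $C_1$ at black sites and $C_2$ at white sites. The white roots are frozen. The black roots are the spins.

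The space $V$ of a row consists of the functions of its spins which are unchanged when all spins are multiplied by $\w$. These are functions of ratios of spins, and $\dim V=N^{L-1}$. Let $X_n$ be the substitution $y_n\to\w y_n$, and put
\begin{equation}
w_n=y_{n+1}/y_{n-1}\quad(n\text{ white}),\qquad w_n=(y_{n+1}/y_{n-1})X_n\quad(n\text{ black}).
\end{equation}
Then $w_nw_{n-1}=\w w_{n-1}w_n$ and $w_n^N=u_n$. This is the irreducible representation of the Sine-Gordon algebra with Casimir elements $C_1,C_2$. The other sectors of the $\mathbb Z_N$ charge are obtained by replacing $C_2$ with $\w^jC_2$.

Take a regular face with roots $y,y_1,y_{12},y_2$. Define a function on the set $s^N=S$ by
\begin{equation}\label{W}
\frac{W(\w s)}{W(s)}=\frac{y_1}{y_2}\,\frac{\lambda+\q s}{1+\q\lambda s},\qquad \prod_sW(s)=1.
\end{equation}
If $y,y_{12}$ are black, the weight of the face is $W(y_{12}/y)$. If $y_1,y_2$ are black, use reference values $y_1^\circ,y_2^\circ$ of these spins in \eqref{W} and put $\alpha=y_{12}/y$. The weight $\Wb(y_1/y_2)$ is then defined by
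\begin{equation}\label{Wb}
\sum_{j=0}^{N-1}\Wb(\w^{-j}y_1^\circ/y_2^\circ)\,X^j=W(\alpha X),\qquad X^N=1.
\end{equation}
Comparing coefficients in \eqref{W} gives
\begin{equation}\label{Wbrec}
(1-\lambda s)\,\Wb(s)=\alpha\,(\q s-\lambda/\q)\,\Wb(\w s),\qquad s=y_1/y_2.
\end{equation}
In both cases the weight is the kernel of an invertible \emph{face operator} $W(w_n)$. It acts from the space of a row passing through $h_2$ to the space of the row passing through $h_1$. Interchanging $1$ and $2$ inverts it. The function $1/W$ is the quantum part $\overline r(\lambda,\cdot)$ of the $R$-matrix in \cite{Baz08}.

The choices of normalization and of reference values change a weight by a $2N$-th root of unity. We write $\doteq$ for equality up to such a scalar. If a white root is multiplied by $\w$, each adjacent weight is multiplied, in the sense of $\doteq$, by the spin which follows this root in the cyclic order of the face, divided by the spin which precedes it. Here spins are measured relative to their reference values. These factors cancel around the white site, so the choice of interior white roots is immaterial.

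For a background of period $M$, choose the white roots at time $M$ to have the same ratios as at time $0$. The time-ordered product of the operators $\overline r(\kappa^2,w_n)$ over all $2LM$ faces is then an operator $\bU$ on $V$. It is the product of $M$ successive quantum evolution operators of \cite{BBR,Baz08}. Its trace
\begin{equation}
Z=\tr_V\bU
\end{equation}
is the partition function of the inhomogeneous model on the $L\times M$ torus in the given charge sector.

\subsection{The integrals of motion and the spectral curve.}

With $\eta^2=x/\q$, the transfer matrix of the model is
\begin{equation}\label{t}
\bt(x)=\sum_{\epsilon\in\{0,1\}^{2L}}\ \prod_{n}(\eta\kappa_n)^{|\epsilon_n-\epsilon_{n-1}|}
\prod_{n\ \rm white}w_n^{\epsilon_n}
\prod_{n\ \rm black}\bigl(\q^{\epsilon_{n-1}-\epsilon_{n+1}}w_n\bigr)^{\epsilon_n},
\end{equation}
where indices are taken modulo $2L$. It is a $\tau_2$ transfer matrix, and its eigenvalues are polynomials of the form
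\begin{equation}\label{tform}
t(x)=1+C_1C_2+t_1x+\dots+t_{L-1}x^{L-1}+(C_1+C_2)(x/\q)^L.
\end{equation}
We also put
\begin{equation}
d(x)=C_1C_2(1-x/x_+)^L(1-x/x_-)^L,\qquad\text{so that}\quad \prod_{j=0}^{N-1}d(\w^jx)=\Delta(x^N).
\end{equation}

We call a row \emph{non-degenerate} if
\begin{equation}\label{nd}
T^2-4\Delta\ \text{is not a square in }\mathbb C[z],\qquad T(z_\pm)\ne0,\qquad
C_1C_2^{\pm1}\notin\{\w,\dots,\w^{N-1}\}.
\end{equation}
The last condition allows the values $C_1=C_2=1$ of \cite{Baz08}, as well as generic ones.

Let $\Sigma$ be the compact Riemann surface of the curve
\begin{equation}
\mu^2-T(z)\mu+\Delta(z)=0.
\end{equation}
We say that the curve is \emph{smooth} if $T^2-4\Delta$ has no multiple zeros at $z\ne0$. The polar divisor of $z$ is denoted by $\infty_1+\infty_2$; the two points may coincide.

Let $\pi:\St\to\Sigma$ be the cover $x^N=z$, which we allow to be disconnected. For a point $p=(x,\mu)$ of $\St$ put
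\begin{equation}
\sigma p=(x/\w,\mu),\qquad \bar p=(x,\bar\mu),\qquad \bar\mu=T(z)-\mu.
\end{equation}
We write $P_\pm$ both for the points $(x_\pm,T(z_\pm))$ of $\St$ and for their images in $\Sigma$. On $\Sigma$ one has
\begin{equation}\label{divmu}
\dv\mu=L(\bar P_++\bar P_--\infty_1-\infty_2).
\end{equation}

\section{B\"acklund transformations and the $Q$-operator.}

The relation between $Q$-operators and B\"acklund transformations goes back to \cite{PG92}. The constructions of this section adapt those of \cite{BS90,FK95,PS02,Bax04}.

\subsection{The classical transformations.}

Let $p=(x,\mu)$ with $x\ne0,\infty$ and $\mu\ne\bar\mu$. Put $k=x^{-1/2}$ and $K_p=k^N$. Let $(1,h_n[p])^{\mathsf T}$ be the eigenvector of $\cM_n$ at $\xi=1/K_p$ with eigenvalue $\mu$. The point $h_n[p]\in\mathbb P^1$ depends holomorphically on the row and on $(k,\mu)$. If $\mu\ne0$ and all $h_n[p]$ are finite and non-zero, we say that there is a \emph{step} from $b$ to the row $b[p]=(h_n[p])$.

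Attach the numbers $h=h_{n-1}$, $h_1=h_n$, $h_2=h_{n-1}[p]$, $h_{12}=h_n[p]$ to a quadrilateral with $\lambda=\kappa_n/k$. Then \eqref{face} is the same as
\begin{equation}\label{prop}
\cL_n\,(1,h_{12})^{\mathsf T}=(1+AS)\,(1,h_2)^{\mathsf T}\qquad\text{at }\xi=1/K_p.
\end{equation}
Hence a step is a strip of regular faces, and
\begin{equation}\label{mu}
\mu=\prod_{n=1}^{2L}(1+A_nS_n).
\end{equation}
By \eqref{zc}, the matrix $\cL(h_n,h_n[p];k)$ intertwines the matrices $\cM_n$ of $b[p]$ and $b$. The two rows therefore have the same curve. A sequence of steps will be called a \emph{chain}. We need three properties of steps.

First, let $p$ and $r$ be steps from $b$ with $z(p)\ne z(r)$. The intertwiner for $r$ is invertible at $\xi=1/K_p$ and maps eigenvectors to eigenvectors. By \eqref{prop}, the numbers $h_n,h_n[r],h_n[r][p],h_n[p]$ satisfy \eqref{face}, that is,
\begin{equation}\label{perm}
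h_n[r][p]=h_n[p][r]=\frac{h_n}{K_pK_r}\ \frac{K_ph_n[p]-K_rh_n[r]}{h_n[r]/K_r-h_n[p]/K_p}.
\end{equation}

Second, for every step $p$,
\begin{equation}\label{back}
h_n[p][\bar p]=-h_n.
\end{equation}
Indeed, $(h_2,h_{12},-h_1,-h)$ is again a face with the same $A$, and its factor in \eqref{prop} is $1-AH$. By \eqref{four} we have $(1+AS)(1-AH)=HS(1-A^2)$. The product of these numbers over the strip is $\Delta$, so the new eigenvalue is $\bar\mu$.

Third, let $b$ be a background with $T(z_\pm)\ne0$. Then $b[P_-]$ is the row at time $1/2$ and $b[P_+]$ is the row at time $-1/2$, both with the sites relabelled by $n\to n-1$. To see this take $k=\kappa^{\mp1}$ respectively. Half of the faces are then faces of the time evolution. The others have $\lambda=1$ and are solved by $h_2=h_1$. For the latter the vector $(1,h_1)^{\mathsf T}$ spans the image of $\cL_n$, hence that of $\cM_{n-1}$. Its eigenvalue is therefore the trace $T\ne0$, as required.

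\subsection{The functional relations.}

For a step $p$ let $\bQ(p)$ be the operator from the space of $b[p]$ to the space of $b$ whose kernel is the product of the $2L$ weights in the strip. The sign of $k$ is irrelevant, because it is compensated by changing the signs of all roots in $b[p]$.

In a product $\bQ(p_1)\bQ(p_2)\cdots$ each factor is taken on the row reached by the preceding steps. Powers are understood in the same way, and $\bQ(P_-)^{-m}$ is the inverse of $\bQ(P_-)^m$.

A face with $\lambda=1$ and $y_1=y_2$ has the identity as its operator. Hence $\bQ(P_\pm)$ are products of face operators and are invertible. For a background of period $M$ the rows at times $\pm M/2$ coincide, and we obtain
\begin{equation}\label{UQ}
\bU\doteq\bQ(P_+)^M\,\bQ(P_-)^{-M}.
\end{equation}

The following relations are proved in the Appendix. If $z(p)\ne z(r)$ and all four steps exist, then
\begin{equation}\label{QQ}
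\bQ(p)\bQ(r)\doteq\bQ(r)\bQ(p).
\end{equation}
The two sides pass through different intermediate rows, so this is not a commutation relation between two fixed matrices. Next, for every step and every $x'$,
\begin{equation}\label{tQ}
\bt(x')\,\bQ(p)=\bQ(p)\,\bt(x').
\end{equation}
Finally, if $z(p)\ne z_\pm$, there are operators $\bK_j\doteq\mu^{j/N}\bQ(\sigma^jp)$, $j\in\mathbb Z$, such that
\begin{equation}\label{TQ}
\bt(\w^{-j}x)\,\bK_j=\bK_{j+1}+d(\w^{-j}x)\,\bK_{j-1},\qquad \bK_{j+N}=\mu\,\bK_j.
\end{equation}

For a generic row $\bQ(p)$ is invertible near $P_-$. Relations \eqref{tQ} and \eqref{TQ} then show that the operators $\bt(x)$ commute with each other. By continuity this holds for all rows. By \eqref{UQ} they also commute with $\bU$.

For a polynomial \eqref{tform} define $\theta_{-1}=0$, $\theta_0=1$ and
\begin{equation}
\theta_j(x)=t(\w^{-j}x)\,\theta_{j-1}(x)-d(\w^{-j}x)\,\theta_{j-2}(x).
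\end{equation}
Put also
\begin{equation}
\cA(x)=\begin{pmatrix}t(x)&-d(x)\\1&0\end{pmatrix},\qquad
\cB(x)=\cA(\w^{-N}x)\cdots\cA(\w^{-1}x).
\end{equation}
Then $\cB_{11}=\theta_N$, $\cB_{21}=\theta_{N-1}$ and $\det\cB=\Delta(x^N)$.

The same definitions make sense with $\bt$ in place of $t$. Relation \eqref{TQ} then says that $(\bK_1,\bK_0)^{\mathsf T}$ is an eigenvector of $\cB$ with eigenvalue $\mu$. When $\bK_0$ is invertible, the Cayley--Hamilton theorem gives
\begin{equation}\label{fr}
\tr\cB(x)=T(x^N).
\end{equation}
This again extends to all rows by continuity. It is the closure relation of \cite{BBP90,Bax04}. The second component of the eigenvector equation gives, for generic $p$,
\begin{equation}\label{shift}
\bQ(\sigma p)\doteq\mu^{-1/N}\boldsymbol\rho(p)\,\bQ(p),\qquad
\rho(p)=\frac{\theta_N(x)-\bar\mu}{\theta_{N-1}(x)},
\end{equation}
where $\boldsymbol\rho$ is $\rho$ with $t$ replaced by $\bt$.

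The constant term of $\theta_{N-1}$ is $\sum_{j=0}^{N-1}(C_1C_2)^j$. Its coefficient of $x^{(N-1)L}$ is a non-zero multiple of $\sum_{j=0}^{N-1}(C_1/C_2)^j$. Under \eqref{nd} both are non-zero.

\subsection{The spectrum of the integrals of motion.}\label{s:int}

Relation \eqref{fr} is a system of $L-1$ equations of degree $N$ for $t_1,\dots,t_{L-1}$. Their highest homogeneous parts are the coefficients of $\prod_j\tilde t(\w^jx)$, where $\tilde t=t_1x+\dots+t_{L-1}x^{L-1}$. These vanish together only when $\tilde t=0$. By B\'ezout's theorem there are exactly $N^{L-1}$ solutions, counted with multiplicity, and they depend continuously on the row.

Now fix the odd $u_n$ to be distinct and different from $-1/z_\pm$, and let the even $u_n$ tend to zero. Then
\begin{equation}\label{limit}
\bt(x)\to\prod_{n\ \rm odd}(1+xw_n/\q),\qquad T(z)\to\prod_{n\ \rm odd}(1+zu_n),\qquad\Delta\to0.
\end{equation}
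Near this limit $\bt(x)$ has $N^{L-1}$ distinct eigenvalues. Moreover, near each zero of $T$ the two functions $T\pm2\sqrt\Delta$ have one zero each, and these zeros differ because $\Delta\ne0$ there. So $T^2-4\Delta$ has $2L$ simple zeros.

Thus a generic row has a smooth curve and a simple spectrum, which must exhaust the solutions of \eqref{fr}. By continuity, \emph{for every row the eigenvalues of $\bt(x)$, with their algebraic multiplicities, are precisely the solutions of \eqref{tform}, \eqref{fr}}.

\section{Analytic properties of the eigenvalues.}

From now on we assume \eqref{nd}. For a divisor $D$ we write $D(p)$ for the multiplicity of the point $p$.

\subsection{The Bethe roots.}\label{s:roots}

Let $t$ be a solution of \eqref{fr}. Denote by $D_t$ the divisor of poles of $\rho$ on $\St$ at finite $x$. We also need the divisor with rational coefficients
\begin{equation}
\Pi=\frac LN\sum_{j=0}^{N-1}j\,\bigl(\sigma^j\bar P_++\sigma^j\bar P_-\bigr),\qquad\deg\Pi=(N-1)L.
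\end{equation}
The vector $(\rho,1)^{\mathsf T}$ is an eigenvector of $\cB(x)$ with eigenvalue $\mu$, and
\begin{equation}\label{conj}
\cB(x/\w)\,\cA(x/\w)=\cA(x/\w)\,\cB(x).
\end{equation}
Hence $\cA(x/\w)(\rho(p),1)^{\mathsf T}=\rho(p)\,(\rho(\sigma p),1)^{\mathsf T}$. Iterating this gives the first of the relations
\begin{equation}\label{divrho}
\prod_{j=0}^{N-1}\rho(\sigma^jp)=\mu,\qquad
\dv\rho-\frac1N\dv\mu=\sigma^*(D_t-\Pi)-(D_t-\Pi).
\end{equation}

To prove the second, consider an orbit of $\sigma$ with $x\ne0,\infty$. Choose a point $p$ in it, with $x=x_\pm$ if the orbit lies over $z_\pm$. Near $p$ take a holomorphic non-vanishing multiple $(\psi_1,\psi_0)$ of $(\rho,1)$, and put
\[
(\psi_{j+1},\psi_j)^{\mathsf T}=\cA(\w^{-j}x)\,(\psi_j,\psi_{j-1})^{\mathsf T}.
\]
For $1\le j\le N-1$ these matrices are invertible at $p$. So for $0\le j\le N-1$ the order of $\psi_j$ at $p$ is $D_t(\sigma^jp)$. Since $\psi_N=\mu\psi_0$, the order of $\psi_j\mu^{-j/N}$ is $(D_t-\Pi)(\sigma^jp)$ for all $0\le j\le N$. This proves \eqref{divrho} on the orbit.

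At $x=0$ the function $\rho$ is finite, and it is non-zero by the first relation. The same holds for $\rho/x^L$ at $x=\infty$. This completes the proof of \eqref{divrho}. Note that these values at $0$ and $\infty$ do not depend on $t$.

Two further facts follow from this argument. Since $\psi_0$ and $\psi_1$ do not both vanish, \emph{every orbit of $\sigma$ has a point outside $D_t$}. At $P_\pm$ the eigenvector lies in the image of $\cA(x_\pm)$, which is spanned by $(t(x_\pm),1)^{\mathsf T}$. Hence $D_t(P_\pm)=0$, and $\psi_j/\psi_0=\theta_j(\w x_\pm)$ at these points.

Let $\gamma_t$ be the greatest common divisor of $\cB_{12}$, $\cB_{21}$ and $\cB_{11}-\cB_{22}$. It does not vanish at $x=0$. Its square divides $T^2-4\Delta$, so it does not vanish over $z_\pm$ either. By \eqref{conj} it is therefore a polynomial in $z$. We denote its degree in $z$ by $e$. For a smooth curve $\gamma_t=1$.

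The functions $\rho(p)$ and $\rho(\bar p)$ are the roots of $\cB_{21}\rho^2+(\cB_{22}-\cB_{11})\rho-\cB_{12}=0$. By Gauss's lemma,
\begin{equation}\label{gauss}
D_t+\bar D_t=\text{the divisor of zeros of }\theta_{N-1}/\gamma_t,\qquad \deg D_t=(N-1)L-Ne.
\end{equation}
At a point of $D_t$ the eigenvector is $(1,0)^{\mathsf T}$, so that $\mu=\theta_N(x)$. For a smooth curve, therefore, $D_t$ consists of the points $(x_a,\theta_N(x_a))$, where $x_a$ runs over the zeros of $\theta_{N-1}$.

Finally, define
\begin{equation}\label{chi}
\chi(p)=\prod_{j=0}^{N-2}\rho(\sigma^jp)^{N-1-j},\qquad\text{so that}\quad
\chi(P_\pm)=\prod_{j=1}^{N-1}\theta_j(\w x_\pm).
\end{equation}
For a divisor $D$ on $\St$ put $\widehat D=2\pi_*D-(N-1)L(\infty_1+\infty_2)$. Relations \eqref{divrho} and \eqref{divmu} give
\begin{equation}\label{divchi}
\frac{\chi(p)}{\chi(\sigma p)}=\frac{\rho(p)^N}{\mu},\qquad
\dv\chi^{-2}+\pi^*\widehat D_t=2N(D_t-\Pi).
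\end{equation}

\subsection{A bound for closed chains.}\label{s:bound}

We now let a chain depend on a small parameter $\varepsilon$. All quantities will be convergent Puiseux series in $\varepsilon$. We denote the order of a series by $v$, and call a series of order zero a unit.

If $p=p(\varepsilon)$ tends to $p_0\in\St$ and $\tau$ is a local coordinate vanishing at $p_0$, put $D\cdot p=D(p_0)\,v(\tau(p))$. This is understood to be zero when $D(p_0)=0$.

\begin{stat}{The bound for closed chains}
Let $b$ be a non-degenerate background which does not depend on $\varepsilon$. Let $p_1,\dots,p_l$ be a chain from $b$, in which every point is either non-constant or equal to $P_-$. Suppose that it ends at the same row as the chain of $m\ge0$ steps $P_-$, and put
\[
\bY=\bQ(p_1)\cdots\bQ(p_l)\,\bQ(P_-)^{-m}.
\]
Then every joint eigenvalue $(t,Y)$ of $\bt(x)$ and $\bY$ satisfies
\begin{equation}\label{bound}
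v(Y)\ \ge\ \sum_{i=1}^l(D_t-\Pi)\cdot p_i.
\end{equation}
\end{stat}

No assumption is made about the behaviour of the intermediate rows as $\varepsilon\to0$. The proof has four parts.

\medskip
(a) \emph{Moving the chain.} For any row with our curve the off-diagonal entries of $\cM_n$ are non-zero polynomials, since otherwise $T^2-4\Delta$ would be a square. So a step with a generic constant point $r$ can be made from every row of both chains. By \eqref{perm} the new rows form chains with the same points.

Take $r$ near $P_-$. The operator $\bQ(r)$ on $b$ is then constant and invertible, and by \eqref{QQ} the new chains give the operator $\bQ(r)^{-1}\bY\bQ(r)$, up to a root of unity. The row $b[r]$ again admits the step $P_-$, so the move can be repeated any number of times.

\medskip
(b) \emph{A generic move makes a step tame.} Call a row \emph{bounded} if all $u_n$ are units. Call a step $p$ from a bounded row \emph{tame} if, for some scaling in which all $h_n$ are units,
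\[
|v(h_n[p])|\le|v(K_p)|\qquad\text{for all }n.
\]
Consider any step $p$ from a bounded row, scaled so that the $h_n$ are units. The limit of this row at $\varepsilon=0$ is a row with the same curve. For the limiting row
\[
K_r^{\pm1}h_n[r]=\xi^{\mp1}\,\frac{\mu-(\cM_n)_{11}}{(\cM_n)_{12}}.
\]
These are non-constant functions of $r\in\Sigma$, because $\mu$ is not rational in $z$. Hence for generic $r$ the $h_n[r]$ are units, and no leading terms cancel in the numerator or in the denominator of \eqref{perm}. With $c=v(K_p)$ and $c'=v(h_n[p])$ we get
\[
v(h_n[r][p])=-c+\min(c'+c,0)-\min(c'-c,0).
\]
This number lies between $-|c|$ and $|c|$. So the moved step is tame.

\medskip
(c) \emph{A tame step ends at a bounded row, and the entries of $\bQ(p)$ have order at least $-\Pi\cdot p$.} In every face of such a step, $|v(S)|$ and $|v(H)|$ are at most $|v(A)|=|v(K_p)|$. By \eqref{Wb} it is enough to estimate the function $W$.

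Suppose that $v(A)>0$. The four factors in \eqref{four} have non-negative order and $1-A^2$ is a unit, so all four are units. Then $HS=(1+AS)/(1+A/S)$ is a unit, which means that $v(h_n[p])=v(h_{n-1}[p])$. The new row is therefore bounded. The ratio in \eqref{W} equals
\[
\frac{\q sy_1}{y_2}\ \frac{1+\lambda/(\q s)}{1+\q\lambda s}.
\]
The two binomials have non-negative order, and their products over all $s$ are units. So this ratio is a unit, and all values of $W$ are units.

If $v(A)<0$, interchange the indices $1$ and $2$. The same argument shows that the values of $W$ are units and that $v(h_n[p])=-v(h_{n-1}[p])$. The new row is again bounded.

Suppose that $v(A)=0$. Then all $h_n[p]$ are units. For each face put $\delta=v(1+AS)=v(A+S)\ge0$. By \eqref{mu} the sum of these numbers is $v(\mu)$. If $\delta=0$, the values of $W$ are units.

If $\delta>0$, then $p$ tends to a point $\sigma^j\bar P_\pm$ with $0\le j<N$, and $\lambda^2\to\w^{-j}$ in this face. Exactly one of the numerators $\lambda+\q s$ in \eqref{W} is not a unit, say at $s=s_0$. Exactly one denominator is not a unit, and this happens at $s=\w^js_0$. Both have order $\delta$. So $j$ values of $W$ have order larger by $\delta$ than the other $N-j$ values. Since their product is $1$, we have $v(W)\ge-j\delta/N$. Summing over the faces gives the bound $-jv(\mu)/N=-\Pi\cdot p$.

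\medskip
(d) \emph{Conclusion.} The initial row is bounded. By (b), (c) and induction, after $i$ generic moves the first $i$ steps are tame. After $l$ moves all entries of the resulting matrix have order at least $-\sum_i\Pi\cdot p_i$. Hence
\begin{equation}\label{weak}
v(Y)\ge-\sum_i\Pi\cdot p_i.
\end{equation}
By \eqref{shift} and \eqref{tQ}, replacing a non-constant $p_i$ by $\sigma p_i$ multiplies $Y$ by $\mu^{-1/N}\rho(p_i)$, up to a root of unity. By \eqref{divrho} this changes both sides of \eqref{bound} by the same amount. Every orbit has a point outside $D_t$, so we may assume that $D_t\cdot p_i=0$ for all $i$. In that case \eqref{bound} is \eqref{weak}, and the proof is complete.

\subsection{The inversion relation.}

By \eqref{back}, the chain $p,\bar p$ returns to its initial row. Put
\begin{equation}
\Theta(x)=\theta_{N-1}(x)^N\prod_{j=0}^{N-1}\bigl[(x-\w^{-j}x_+)(x-\w^{-j}x_-)\bigr]^{-jL},
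\end{equation}
and let $\boldsymbol\Theta$ be the corresponding operator. If $\Gamma_t$ is the divisor of zeros of $\gamma_t$ on $\St$, then \eqref{gauss} gives
\begin{equation}\label{vTheta}
\frac1N\,v(\Theta(x))=(D_t-\Pi)\cdot p+(D_t-\Pi)\cdot\bar p+\Gamma_t\cdot p.
\end{equation}
We claim that on every non-degenerate background
\begin{equation}\label{inv}
\bigl(\bQ(p)\bQ(\bar p)\bigr)^{2N}=\mathbf C\,\boldsymbol\Theta(x)^2
\end{equation}
for generic $p$, where $\mathbf C$ is invertible and does not depend on $p$. This is a form of the $T\widehat T$ relation of \cite{BBP90,Bax04}.

First take a background with a smooth curve and simple spectrum, as in Section~\ref{s:int}. For it $\St$ is connected and $\Gamma_t=0$. If $Y(p)$ is an eigenvalue of $\bQ(p)\bQ(\bar p)$, then $Y^{2N}/\Theta^2$ is a meromorphic function on $\St$. By \eqref{bound} and \eqref{vTheta} it has no poles, so it is constant. Such backgrounds are dense, and therefore $\mathbf C$ is independent of $p$ in general.

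It remains to show that both factors on the left of \eqref{inv} are invertible for some generic $p$. The operator $\bQ(p)$ is invertible near $P_-$. By analyticity and \eqref{shift}, it is invertible for generic $p$ on every component of $\St$. Now let $p\to\bar P_-$. By \eqref{back}, the row $b[p]$ tends to the earlier row from which $b$ is reached by the step $P_-$. So $\bQ(\bar p)$ tends to an invertible operator $\bQ(P_-)$. This proves the claim.

\section{The spectrum of the evolution operator.}

\subsection{Formulation of the result.}

For a function $F$ and a divisor $E$ on $\Sigma$ we write $F(E)=\prod_\zeta F(\zeta)^{E(\zeta)}$.

\begin{stat}{The spectrum theorem}
Let $b$ be a background of period $M$ which satisfies \eqref{nd}.

(i) There is a meromorphic function $F$ on $\Sigma$ with
\begin{equation}\label{F}
\dv F=M(P_+-P_-),\qquad F(\infty_1)F(\infty_2)=1.
\end{equation}

(ii) To each joint eigenvalue $(t,\Lambda)$ of $\bt(x)$ and $\bU$ one can assign points $\zeta_1,\dots,\zeta_e$ of $\Sigma$, one over each root of $\gamma_t$ counted with multiplicity, with the following property. For the divisor $D=D_t+\pi^*(\zeta_1+\dots+\zeta_e)$, which has degree $(N-1)L$,
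\begin{equation}\label{main1}
\Lambda^N=\pm\,F(\pi_*D)\left(\frac{\chi(P_-)}{\chi(P_+)}\right)^{M}.
\end{equation}
If $\pi_*D$ contains $P_\pm$ with multiplicity $n_\pm>0$, then $F(P_\pm)^{n_\pm}\chi(P_\pm)^{\mp M}$ means the value of the function $F^{n_\pm}\chi^{\mp M}$ at $P_\pm$, which is finite and non-zero.

(iii) For two joint eigenvalues $(t,\Lambda)$ and $(t',\Lambda')$ there is a function $g$ on $\St$ with
\begin{equation}\label{g}
\frac{g(\sigma p)}{g(p)}=\frac{\rho(p)}{\rho'(p)},\qquad \dv g=D-D'+\pi^*E,
\end{equation}
where $E$ is a divisor on $\Sigma$ which avoids $P_\pm$. For any such $g$,
\begin{equation}\label{main2}
\frac{\Lambda}{\Lambda'}=\frac1{F(E)}\left(\frac{g(P_+)}{g(P_-)}\right)^{M}.
\end{equation}

(iv) If the curve is smooth, then $D=D_t$, the eigenvalue $\Lambda=\Lambda_t$ is determined by $t$, and \eqref{main1} takes the form \eqref{intro}. The spectrum of $\bU$ consists of the numbers $\Lambda_t$, where $t$ runs over the $N^{L-1}$ solutions of \eqref{tform}, \eqref{fr} with their multiplicities. In particular,
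\begin{equation}
Z=\sum_t\Lambda_t.
\end{equation}
\end{stat}

In case (iv), formulae \eqref{main1} and \eqref{main2} determine all the eigenvalues up to one common $2N$-th root of unity. This is the ambiguity already present in the definition of $\bU$. For fixed $\q,\kappa,M,C_1,C_2$, the answer depends on the background only through the polynomial $T(z)$.

\subsection{A commuting family.}

For a chain from $b$, let $\cN$ be the ordered product of the intertwiners $\cL(h_0,h_0[p];k)$ of its steps. It satisfies $\cM_0\cN=\cN\cM_0'$, where the prime refers to the last row.

Let $\cN_\pm$ be these matrices for the chains of $M$ steps $P_\pm$. Both chains end at the same row $b'$, up to rescaling. After multiplying $\cN_+$ on the right by a constant diagonal matrix, we may assume that they intertwine the same pair $\cM_0,\cM_0'$. Then $\cN_+\cN_-^{-1}$ commutes with $\cM_0$. Let $F(p)$ be its eigenvalue on the quotient of $\mathbb C^2$ by the eigenline of $p$. This is even in $\xi$, so it is a function on $\Sigma$.

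The matrix $\cN_+\cN_-^{-1}$ is holomorphic and invertible for $z\ne z_\pm$, including $z=\infty$. At $z_+$ each factor of $\cN_+$ is an intertwiner of rank one whose image is the eigenline of $P_+$. Since the two eigenvalues are distinct there, it maps the eigenline of $P_+$ onto the corresponding eigenline of the previous row and annihilates the other eigenline. Hence $F(P_+)=0$ and $F(\bar P_+)\ne0$. The determinant shows that the zero has order $M$. The same argument applies to $1/F$ at $z_-$. Rescaling $\cN_+$ gives (i).

Choose a generic point $p_*$, with $z(p_*)=z_*$. For $a=(a_0,a_1,a_2)\in\mathbb C^3$ consider
\begin{equation}
G_a=a_0F+\frac{a_1}{z-z_*}+a_2.
\end{equation}
We regard $G_a$ as a section of the line bundle of the divisor $MP_-+\pi p_*+\pi\bar p_*$. For every $\zeta\in\Sigma$, its value $G_a(\zeta)$ in a local trivialization is a non-zero linear form in $a$. For example, $G_a(P_-)$ is proportional to $a_0$.

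Let $p_1,\dots,p_l$, where $l=M+2$, be lifts to $\St$ of the zeros of $G_a$. The linear system has no base points, and $F$ is not a function of $z$ alone. So for generic $a$ the values $z(p_i)$ are distinct and avoid any given finite set.

At $a^*=(0,0,1)$ we may take the zeros to be $p_*$, $\bar p_*$ and $M$ copies of $P_-$. Consider sequences made of at most $2M$ points $P_-$, two points $p_*$ and two points $\bar p_*$. Every such sequence is a chain from $b$. Indeed, the sequences $P_-,\dots,P_-,p,p$ are chains for $p=P_-$, hence for generic $p$. The general case follows from \eqref{perm} and \eqref{back}.

The existence of a chain is an open algebraic condition. Therefore, for all $a$ near $a^*$, and hence for generic $a$, the points $p_1,\dots,p_l$ form a chain in every order.

\emph{This chain ends at $b'$.} To prove this, compare its matrix $\cN$ with
\[
\cN_a=(z-z_*)(a_0\cN_++a_2\cN_-)+a_1\cN_-.
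\]
For generic $a$ the zeros $\xi=\pm1/K_{p_i}$ of $\det\cN$ are simple. At each of them the image of $\cN$ is the eigenline of $p_i$. The image of $\cN_a$ lies in this line, because $G_a(p_i)=0$. So $\cN^{-1}\cN_a$ has no finite poles. It is bounded at infinity, since $\cN$ has degree $l$ with an invertible leading coefficient. It is therefore a constant invertible matrix, and setting $\xi=0$ shows that it is diagonal.

After a rescaling, the last row and $b'$ thus have the same $\cM_0$ and the same $h_0$. These data determine the row. Indeed, at $\xi=\kappa_1^{-N}$ the matrix $\cM_0$ is non-zero, and its image is spanned by $(1,h_1)^{\mathsf T}$. This determines $h_1$, then $\cM_1$, and so on.

We have now defined operators on $V$,
\begin{equation}
\bY(a)=\bQ(p_1)\cdots\bQ(p_l)\,\bQ(P_-)^{-M},
\end{equation}
which commute with $\bt(x)$. By \eqref{QQ} the order of the points affects only a root of unity. A change of lifts multiplies $\bY(a)$ by a function of $\bt$.

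For $a,a'$ near $a^*$, with lifts near the chosen ones, relation \eqref{QQ} gives
\[
\bY(a)\bY(a')\doteq\bQ(p_1)\cdots\bQ(p_l)\,\bQ(p_1')\cdots\bQ(p_l')\,\bQ(P_-)^{-2M}\doteq\bY(a')\bY(a).
\]
The operator $\bY(a^*)\doteq\bQ(p_*)\bQ(\bar p_*)$ is invertible by \eqref{inv}. The root of unity relating the two outer products is therefore continuous near $(a^*,a^*)$, and it equals $1$ there. By analytic continuation and continuity, \emph{all the operators $\bY(a)$ commute}, wherever they are defined.

On the plane $a_1=0$ two of the zeros are $p_*$ and $\bar p_*$. The others, $p_1,\dots,p_M$, solve the equation $F=s$, where $s=-a_2/a_0$. On this plane $\bY(a)\doteq\bY(a^*)\bU(s)$, where
\begin{equation}
\bU(s)=\bQ(p_1)\cdots\bQ(p_M)\,\bQ(P_-)^{-M}.
\end{equation}
This operator is defined for all but finitely many $s$. Choosing the lifts near $P_-$ and $P_+$ respectively, we obtain from \eqref{UQ}
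\begin{equation}\label{ends}
\bU(\infty)\doteq1,\qquad \bU(0)\doteq\bU.
\end{equation}
In particular, $\bU$ commutes with the whole family.

\subsection{Calculation of the eigenvalues.}

In the joint eigenspace of $(t,\Lambda)$ choose a common eigenvector of all the $\bY(a)$. Let $Y(a)$ and $\Lambda(s)$ be the corresponding eigenvalues of $\bY(a)$ and $\bU(s)$. Define
\begin{equation}
\Psi(a)=\prod_{i=1}^l\chi(p_i)^{-2}\prod_{\zeta\in\Sigma}G_a(\zeta)^{\widehat D_t(\zeta)},\qquad
\Phi(a)=\frac{Y(a)^{2N}}{\Psi(a)}.
\end{equation}
By \eqref{shift} and \eqref{divchi}, $\Phi$ does not depend on the lifts. It is algebraic and single-valued, so it is a homogeneous rational function of $a$.

By the Weierstrass preparation theorem, $G_a(\zeta)$ is locally a non-vanishing factor times the product of the local coordinates of the zeros near $\zeta$. By \eqref{divchi}, $\Psi$ is therefore locally a non-vanishing factor times the product of local equations of $2N(D_t-\Pi)$, evaluated at the points $p_i$. Along a generic line through any point $a\ne0$ we thus have
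\begin{equation}\label{excess}
\frac{v(\Phi)}{2N}=v(Y)-\sum_i(D_t-\Pi)\cdot p_i.
\end{equation}
The right side is non-negative by \eqref{bound}. Hence $\Phi$ is a polynomial.

To locate its zeros, consider the closed chain
\[
\overline\bY=\bQ(P_-)^M\,\bQ(\bar p_l)\cdots\bQ(\bar p_1).
\]
By \eqref{QQ}, the operator $\bY\overline\bY$ is, up to a root of unity, a product of the operators $\bQ(p_i)\bQ(\bar p_i)$, all taken on $b$. The rows needed for this reordering exist, because the $p_i$ form a chain in every order.

Take determinants on the generalized eigenspace $V_t$ of $\bt(x)$, and use \eqref{inv} and \eqref{vTheta}. Add up the differences between the two sides of \eqref{bound} over all eigenvalues of $\bY$ and $\overline\bY$ on $V_t$. The result is $\dim V_t\cdot\sum_i\Gamma_t\cdot p_i$. Each difference is non-negative, so \eqref{excess} vanishes unless some $p_i$ tends to a zero of $\gamma_t$. It follows that $\Phi$ is a constant times a product of linear forms $G_a(\zeta)$ with $\gamma_t(z(\zeta))=0$.

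To count these factors put $a_0=0$. Then $\bY(a)\doteq\bQ(p)\bQ(\bar p)$, where $z(p)=z_*-a_1/a_2$. By \eqref{inv} and \eqref{vTheta}, the restriction of $\Phi$ to this plane has the same zeros as $\gamma_t(z(p))^{2N}$. So over a root of $\gamma_t$ of multiplicity $n$, the forms $G_a(\zeta)$ and $G_a(\bar\zeta)$ occur $2Nn$ times in total.

If these two forms are not proportional, we must also show that each exponent is divisible by $2N$. In this case $\zeta\ne\bar\zeta$, and the point $\zeta$ is the only base point of the pencil $G_a(\zeta)=0$. It is a simple base point. So a generic member of the pencil has simple zeros, none of them over $z=0,\infty,z_\pm$.

Along a generic transversal line with parameter $\varepsilon$, all the $p_i$ are then holomorphic in $\varepsilon$, and all rows in Section~\ref{s:bound} are meromorphic in $\varepsilon$. After the moves made there, all fields are units and $\delta=0$ in every face. The weights, and hence $Y$, are therefore holomorphic in $\varepsilon$. So the right side of \eqref{excess} is an integer.

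We conclude that $\Phi=\mathrm{const}\cdot\prod_{j=1}^eG_a(\zeta_j)^{2N}$, with points $\zeta_j$ as in (ii). Restricting to $a_1=0$, we obtain
\begin{equation}\label{pencil}
\Lambda(s)^{2N}=\mathrm{const}\cdot\prod_{i=1}^M\chi(p_i)^{-2}\prod_{\zeta\ne P_-}\bigl(s-F(\zeta)\bigr)^{\widehat D(\zeta)},\qquad
v(\Lambda(s))=\sum_{i=1}^M(D-\Pi)\cdot p_i.
\end{equation}
Here $\deg\widehat D=0$. Divide the limit of the first formula at $s=0$ by its limit at $s=\infty$, and use \eqref{ends} and \eqref{F}. The result is the square of \eqref{main1}.

If $n_\pm>0$, then $\chi$ has a zero of order $n_\pm$ at $P_\pm$ by \eqref{divchi}. The product $s^{\mp n_\pm}\prod_i\chi(p_i)$ then tends, up to sign, to the value of $F^{\mp n_\pm}\chi^M$ at $P_\pm$. This gives the stated interpretation of \eqref{main1} and proves (ii).

For (iii) start from the explicit function
\begin{equation}
g(p)=\sum_{j=0}^{N-1}\ \prod_{i=0}^{j-1}\frac{\rho'(\sigma^ip)}{\rho(\sigma^ip)}.
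\end{equation}
It satisfies the first relation in \eqref{g}, and it equals $N$ at all points with $x=0,\infty$. By \eqref{divrho} the divisor $\dv g-D+D'$ is invariant under $\sigma$. It avoids the branch points of $\pi$, so it equals $\pi^*E$ for a divisor $E$ of degree zero. Multiplying $g$ by a function on $\Sigma$, we can move $E$ away from $P_\pm$.

For any $g$ as in \eqref{g}, consider
\[
\frac{\Lambda(s)}{\Lambda'(s)}\ \prod_{i=1}^Mg(p_i)^{-1}\prod_\zeta\bigl(s-F(\zeta)\bigr)^{E(\zeta)}.
\]
All roots of unity cancel in the ratio of eigenvalues, and the dependence on the lifts cancels by \eqref{shift}. This expression is therefore a rational function of $s$. By \eqref{pencil} it has no zeros or poles, so it is constant. Equating its values at $s=0$ and $s=\infty$ gives \eqref{main2}.

For a smooth curve $\gamma_t=1$. Taking $t=t'$ and $g=1$ in \eqref{main2} shows that $\bU$ has only one eigenvalue on $V_t$. Part (iv) now follows from Sections~\ref{s:int} and \ref{s:roots}. The theorem is proved.

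\subsection{Examples.}

A generic constant background satisfies \eqref{nd} and has period $M=1$. By \cite{Baz08}, $\bU$ is then a chiral Potts transfer matrix. In this case $F$ is a coordinate on the rational curve $\Sigma$, and \eqref{pencil} is a product formula of the type found in \cite{Bax90,MR90}.

At the other extreme, \emph{for all $M\ge L\ge2$ there is an $(L+1)$-parameter family of non-degenerate backgrounds of period $M$ whose curves are smooth of genus $L-1$.}

To construct it put $u_{2n}=\varepsilon\beta_n$, with $\prod_n\beta_n=1$, and write $f_n=f(\kappa^{2N},u_{2n-1})$. In these variables the evolution is holomorphic at $\varepsilon=0$. There it fixes the odd $u_n$ and multiplies $\beta_n$ by $f_n/f_{n+1}$. Choose $f_n=c\,e^{2\pi in/M}$ for $1\le n\le L$, with generic $c$. The odd $u_n$ are then distinct, and the $\beta_n$ return after time $M$.

By the implicit function theorem, for small $\varepsilon$ the $L-1$ conditions that the $\beta_n$ return can be solved for $u_3,u_5,\dots,u_{2L-1}$. The polynomial $T$ is conserved. By \eqref{limit}, for given small even $u_n$ it determines the odd $u_n$ locally, so these also return. For small $\varepsilon\ne0$, smoothness and \eqref{nd} follow from \eqref{limit}, as in Section~\ref{s:int}.

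\section{Concluding remarks}

The identification made in \cite{Baz08} solves the spin model on a constant background by reducing it to the chiral Potts model. We have shown that the spectrum can be calculated on every non-degenerate periodic background. The condition that $P_+-P_-$ has finite order in the Jacobian takes the place of homogeneity. The values of the function $F$ take the place of the rapidity that labels commuting transfer matrices.

Some questions remain open. We have not treated the cases excluded by \eqref{nd}, and we have not compared the overall roots of unity in different charge sectors. For a singular curve with $\gamma_t\ne1$, the theorem leaves finitely many choices for the points $\zeta_j$ and does not say with what multiplicities they occur. Finally, the results concern finite lattices. Extracting the free energy from \eqref{main1} requires the limiting distribution of the zeros of $\theta_{N-1}$, which we have not studied.

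\appendix
\section{Derivation of Eqs.~\eqref{QQ}--\eqref{TQ}.}

\subsection{The star-triangle relation.}

The local identity behind \eqref{QQ} is the twisted Yang-Baxter equation of \cite{Baz08}. We give a short proof in our conventions.

Fix reference roots at all sites, and use them to identify the spaces of the two rows adjacent to a face. Marking the row through $h_2$ by a prime, we have $w_n'=w_n$ and $w_{n\pm1}'=(y_1/y_2)^{\pm1}w_{n\pm1}$. By \eqref{W}, the face operator $\mathbf R=W(w_n)$ satisfies
\begin{equation}\label{Rw}
\mathbf R\,w_{n+1}'=f(\lambda,\q w_n)\,w_{n+1}\,\mathbf R,\qquad
\mathbf R\,w_{n-1}'=w_{n-1}\,f(\lambda,\q w_n)^{-1}\,\mathbf R.
\end{equation}
For a path of three edges with parameters $k_1,k_2,k_3$ and interior operators $w_1,w_2$, put
\begin{equation}
I^\pm=k_1k_2\,w_1^{\pm1}+k_2k_3\,w_2^{\pm1}+\q k_1k_3\,w_1^{\pm1}w_2^{\pm1}.
\end{equation}
A face at either interior site interchanges two of the $k_i$. By \eqref{Rw}, its operator intertwines the operators $I^\pm$ of the two paths.

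Now consider a cube with six regular faces. A path between opposite corners can be moved to the opposite path in two ways, each crossing three faces. The quotient of the two products of face operators lies in the algebra of $N\times N$ matrices generated by $w_1,w_2$. It has determinant $1$ and commutes with $I^\pm$.

For small $w_1$ and large $w_2$, the operators $I^+$ and $I^-$ are close, after rescaling, to $w_2$ and $w_1^{-1}$. So for generic data they generate the full matrix algebra, and the quotient is an $N$-th root of unity. Equation \eqref{face} is consistent around the cube \cite{ABS}, so the data on the initial path can be varied freely. By continuity the conclusion holds for all regular cubes. In terms of kernels this is the star-triangle relation.

Under the assumptions of \eqref{QQ}, the quadrilaterals \eqref{perm} are faces with $A^2\ne1$. They are regular by \eqref{four}. Together with the four strips they form a ring of $2L$ cubes. Insert the operator of one such face and its inverse, and move the former around the ring by the star-triangle relation. It returns with the same ratios of roots and cancels its inverse. This gives \eqref{QQ}.

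\subsection{The relations with $\bt(x)$.}

Assume that $z(p)\ne z_\pm$; the remaining case of \eqref{tQ} follows by continuity. By \eqref{four} all weights are then non-zero. Let $\cK$ be the kernel of $\bQ(p)$, and let $y_n$ and $y_n'$ be the roots in $b$ and $b[p]$. Put $\nu^2=k^2x'/\q$.

A shift of one spin changes only the two adjacent weights. By \eqref{t}, \eqref{W} and \eqref{Wbrec}, the kernels of $\bt(x')\bQ(p)$ and $\bQ(p)\bt(x')$ are therefore
\begin{equation}\label{traces}
\cK\,\tr\bigl(\cE_1\cdots\cE_{2L}\dg{y_{2L+1}/y_1}\bigr),\qquad
\cK\,\tr\bigl(\cE_1'\cdots\cE_{2L}'\dg{y'_{2L+1}/y'_1}\bigr).
\end{equation}
For a face with weight $W$ put $s=y_{12}/y$ and $\varphi=f(\lambda,s/\q)$. Then
\[
\cE=\dg{y_2\varphi}\,\ell_{1/\q}(\lambda\nu)\,\dg{1/y},\qquad
\cE'=\dg{y_{12}}\,\ell_{1/\q}(\lambda\nu)\,\dg{\varphi/y_1}.
\]
For a face with weight $\Wb$ put $s=y_1/y_2$ and $\bar\varphi=(1-\lambda s)/(\q s-\lambda/\q)$. Then
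\[
\cE=\dg{y_1}\,\ell_{\q}(\lambda\nu)\,\dg{\bar\varphi/y_{12}},\qquad
\cE'=\dg{y\bar\varphi}\,\ell_{\q}(\lambda\nu)\,\dg{1/y_2}.
\]
With $J_n=\dg{y_n'}\,\ell_{1/\q}(\nu)\,\dg{1/y_n}$ one has $\cE_nJ_n=J_{n-1}\cE_n'$. In the two cases this identity reduces to
\begin{equation}\label{two}
\varphi\,(\lambda+s/\q)=1+\lambda s/\q,\qquad s\,(\lambda+\q\bar\varphi)=1+\lambda\bar\varphi/\q,
\end{equation}
which are the definitions of $\varphi$ and $\bar\varphi$. The two matrices under the traces in \eqref{traces} are thus intertwined by $J_0$. It is invertible for generic $x'$, and this proves \eqref{tQ}.

Now put $x'=x$, so that $\nu^2=1/\q$. By \eqref{two},
\[
\cE_n\,(1,\nu y_n')^{\mathsf T}=m_n\,(1,\nu y_{n-1}')^{\mathsf T},
\]
where $m_n$ is the right side of the corresponding equation in \eqref{two}. Hence one eigenvalue of the first matrix in \eqref{traces} is $\prod_nm_n=m^{(0)}$, where
\begin{equation}
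m^{(j)}=\prod_{W}\bigl(1+\w^{-j}\lambda s/\q\bigr)\ \prod_{\Wb}\frac{1-\w^{-j-1}\lambda^2}{1-\w^{-j-1}\lambda/s}.
\end{equation}
The products run over the faces of the two types. The determinant of the same matrix is
\[
C_1C_2\ \frac{\cK^{\w}}{\cK}\ \prod_W(1-\lambda^2)\prod_{\Wb}(1-\lambda^2/\w),
\]
where $\cK^\w$ is $\cK$ with all spins of $b$ multiplied by $\w$. This determines the second eigenvalue.

In the term containing the second eigenvalue, divide all spins of $b$ by $\w$. This does not change the operator on $V$. The kernel of $\bt(x)\bQ(p)$ then becomes
\begin{equation}\label{last}
m^{(0)}\cK+d(x)\,\cK/m^{(-1)}.
\end{equation}
Define kernels by $\cK_0=\cK$ and $\cK_{j+1}=m^{(j)}\cK_j$. By \eqref{four} and \eqref{mu}, $\cK_{j+N}=\mu\cK_j$.

It remains to identify $\cK_1$. Under $s\to\w s$ the functions $m_nW$ and $m_n\Wb$ are multiplied by
\[
\frac{y_1}{y_2}\,\frac{\lambda+\q s}{1+\lambda s/\q}\qquad\text{and}\qquad
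\frac{\q^3(1-\lambda s)}{\alpha\,(\w^2s-\lambda)}
\]
respectively. These are the recurrences \eqref{W} and \eqref{Wbrec} after the substitution $k\to\q k$, $y_n'\to y_n'/\q$. This substitution takes $p$ to $\sigma p$ and $m^{(j)}$ to $m^{(j+1)}$, and it preserves the ratios of the $y_n'$.

For both types of faces the factor $m_n$ multiplies the face operator $W(w)$ by $1+\lambda w/\q$, whose determinant is $1+AS$. By \eqref{mu}, $\cK_1$ is therefore the kernel of $\mu^{1/N}\bQ(\sigma p)$, up to a $2N$-th root of unity. Applying \eqref{last} at each of the points $\sigma^jp$ gives \eqref{TQ}.

\end{document}
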